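\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{problem}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}
\title{Optimal growth of cumulants in lacunary sums\\ with arbitrary ratio limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n(\omega)=\sum_{k=1}^n\cos(2\pi a_k\omega)$, where the $a_k$ are positive integers with $a_{k+1}/a_k\to\eta>1$. Aistleitner, Kabluchko and Prochno proved that for transcendental $\eta$ each cumulant of $S_n$ stays within bounded distance of the corresponding cumulant of a sum of independent copies. We find the optimal order of this distance for every $\eta$ and every cumulant. If no non-zero integer polynomial of length less than $L$ vanishes at $\eta$, then the $m$-th cumulants differ by at most $C^m m!\,n^{\lfloor m/L\rfloor}$, for all $m$ and $n$. For every algebraic $\eta$, the exponent given by the largest admissible $L$ is attained. Under the Hadamard gap condition alone, the optimal exponent is $\lfloor m/3\rfloor$. We also settle two problems posed by these authors. For every $\eta>1$ we give an explicit sequence for which all the differences are bounded. For $a_k=\lfloor\eta^k\rfloor$ we show that all cumulants are $\cO(n)$ if and only if $\eta$ is transcendental or an integer. In particular, the linear growth conjectured for algebraic non-Perron $\eta$ fails for each such $\eta$.

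\medskip\noindent\textbf{Subjectclass:} Primary 42A55; Secondary 11D45, 11J71, 60F05, 60F10
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Given positive integers $(a_k)_{k\ge1}$ with $\liminf_{k\to\infty}a_{k+1}/a_k>1$, we regard
\[
S_n(\omega):=\sum_{k=1}^n\cos(2\pi a_k\omega)
\]
as a random variable on $[0,1]$ with Lebesgue measure. The \emph{independent model} is $\widetilde S_n:=\sum_{k=1}^n\cos(2\pi U_k)$, where the $U_k$ are independent and uniform on $[0,1]$. The two sums obey the same central limit theorem \cite{SZ} and the same law of the iterated logarithm \cite{EG}. Their large deviations can differ, in a way that depends on the linear equations satisfied by the $a_k$ \cite{AGKPR}.

Cumulants compare the two sums one order at a time. Write $[z^m]f$ for the $m$-th Taylor coefficient of $f$ at $0$, so that the $m$-th cumulant of a bounded random variable $X$ is $\kappa_m(X)=m!\,[z^m]\log\mathbb Ee^{zX}$. We have $\kappa_m(\widetilde S_n)=n\widetilde\kappa_m$, where $\widetilde\kappa_m:=\kappa_m(\widetilde S_1)$. Our object of study is
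\[
\Delta_m(n):=\kappa_m(S_n)-n\widetilde\kappa_m .
\]
The main theorem of Aistleitner, Kabluchko and Prochno \cite[Theorem A]{AKP} states that $\Delta_m(n)=\cO(1)$ for each fixed $m$ if $a_{k+1}/a_k$ tends to a transcendental number $\eta>1$. For algebraic $\eta$ they treat special sequences. They show that $\kappa_6(S_n)\sim45n^2/16$ for $a_k=2^k+1$, and that the cumulants are eventually linear in $n$ for recurrence sequences with an irreducible characteristic polynomial and a dominant root. The present paper gives a bound that covers all sequences and all ratio limits, and shows that it is best possible.

\subsection{Sequences with arbitrary ratio limit}

The \emph{length} of an integer polynomial is the sum of the absolute values of its coefficients. For $\eta>1$, let $L(\eta)$ be the least length of a non-zero integer polynomial vanishing at $\eta$, with $L(\eta):=\infty$ if $\eta$ is transcendental. We always have $L(\eta)\ge3$. Equality holds for $2$, $\sqrt2$ and the golden ratio, and $L(p/q)=p+q$ for a reduced fraction $p/q$.

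\begin{thmalpha}[Uniform bound for cumulants]\label{thA}
Let $L\ge3$ be an integer, and let $(a_k)_{k\ge1}$ be positive integers satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $a_{k+1}/a_k\to\eta$ for some $\eta>1$ with $L(\eta)\ge L$;
\item[(b)] $\liminf_{k\to\infty}a_{k+1}/a_k>L-2$.
\end{itemize}
Then there is a constant $C$, depending only on the sequence and on $L$, such that
\[
|\kappa_m(S_n)-n\widetilde\kappa_m|\le C^m\,m!\;n^{\lfloor m/L\rfloor}\qquad\text{for all }m,n\in\N .
\]
\end{thmalpha}

For transcendental $\eta$ every $L$ is admissible, and any choice $L>m$ gives \cite[Theorem A]{AKP}. Condition (b) with $L=3$ holds for every Hadamard gap sequence. Hence the first five cumulants are always $\cO(n)$, and the sequence $2^k+1$ has the largest possible order of growth of $\kappa_6$.

Two other earlier results are closely related. For $a_k=q^k$ with an integer $q\ge2$, the limits of $\kappa_m(S_n)/n$ agree with $\widetilde\kappa_m$ for $m\le q$ but not for $m=q+1=L(q)$ \cite[Theorem B]{AGKPR}. For Hadamard gap sequences, Aistleitner, Fr\"uhwirth, Hauke and Manskova \cite{AFHM} proved that $\log\mathbb Ee^{zS_n}=nz^2/4+\cO(n|z|^3)$ for small real $z$. They also pointed out that the order at which an equation contributes is the sum of the sizes of its coefficients.

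Since Theorem \ref{thA} is uniform in $m$, it controls the moment generating function in a complex disc. This gives the asymptotics of tail probabilities, and not only of their logarithms.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thA}, we have $\mathbb P[S_n>t_n]\sim\mathbb P[\widetilde S_n>t_n]$ whenever $0\le t_n=o(n^{1-1/L})$. For a transcendental ratio limit this holds for $0\le t_n\le n^{1-\varepsilon}$, with any fixed $\varepsilon>0$.
\end{cor}

The exponent in Theorem \ref{thA} cannot be lowered for any $\eta$ or any $m$.

\begin{thmalpha}[Optimality of the exponent]\label{thB}
Let $\eta>1$ be algebraic, let $L=L(\eta)$, and let $M\ge L$ be an integer. There is an increasing sequence of positive integers with $a_{k+1}/a_k\to\eta$ such that, for every $m\in\{L,\dots,M\}$, the limit
\[
\lim_{n\to\infty}\frac{\kappa_m(S_n)-n\widetilde\kappa_m}{n^{\lfloor m/L\rfloor}}
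\]
exists and is non-zero.
\end{thmalpha}

Thus $\Delta_m(n)=\cO(1)$ holds for all sequences with ratio limit $\eta$ if and only if $m<L(\eta)$. Likewise, $\kappa_m(S_n)=\cO(n)$ holds for all of them if and only if $m<2L(\eta)$. Taking $\eta=L-1$ shows that the exponent is also optimal under condition (b).

\subsection{Sequences that follow the independent model}

For a finitely supported integer vector $c=(c_k)_{k\ge1}$, put $\langle c,a\rangle:=\sum_kc_ka_k$, and call $\|c\|:=\sum_k|c_k|$ its length. A \emph{relation} is a vector $c\ne0$ with $\langle c,a\rangle=0$. The first part of the next theorem characterizes the individual sequences that satisfy the conclusion of \cite[Theorem A]{AKP}, without any gap condition. The second part solves \cite[Problem 1]{AKP} by an explicit construction.

\begin{thmalpha}[Bounded differences]\label{thC}\leavevmode
\begin{itemize}
\item[(i)] Let $(a_k)_{k\ge1}$ be any positive integers and let $M\in\N$. Then $\Delta_1(n),\dots,\Delta_M(n)$ are bounded if and only if there are only finitely many relations of length at most $M$. In this case they are eventually constant.
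\item[(ii)] Let $\eta>1$ and $v_k:=\lfloor k^{1/3}\rfloor$, and let $\pi_1<\pi_2<\cdots$ be the odd primes. Let $a_k$ be the least integer $g\ge\eta^k$ with
\begin{equation}\label{eq:crt}
g\equiv0\pmod{2^{v_k}},\qquad g\equiv k^{i-1}\pmod{\pi_i^{v_k}}\quad(1\le i\le v_k).
\end{equation}
Then $a_k\sim\eta^k$, and $\Delta_m(n)$ is eventually constant for every $m$.
\end{itemize}
\end{thmalpha}

\subsection{Integer parts of powers}

In \cite[Problem 2]{AKP} it is conjectured that the cumulants for $a_k=\lfloor\eta^k\rfloor$ grow linearly when $\eta>1$ is algebraic and not a Perron number. Integers greater than $1$ are Perron numbers, so part (iii) below disproves this for every such $\eta$.

\begin{thmalpha}[Trichotomy for integer parts of powers]\label{thD}
Let $\eta>1$ and $a_k=\lfloor\eta^k\rfloor$.
\begin{itemize}
\item[(i)] If $\eta$ is transcendental, then every $\Delta_m(n)$ is eventually constant.
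\item[(ii)] If $\eta$ is an integer, then every $\kappa_m(S_n)$ is $\cO(n)$, and $\Delta_{\eta+1}(n)$ is unbounded.
\item[(iii)] In all other cases there is $\gamma>0$ with the following property. For every $m_0$ there is $M$ such that, for all large $n$,
\[
|\kappa_m(S_n)|\ge n^{\gamma m}\qquad\text{for some }m\in\{m_0,\dots,M\}.
\]
\end{itemize}
\end{thmalpha}

Parts (i) and (ii) are essentially contained in \cite{AKP,AGKPR}; the new assertion is (iii). The three parts together give a converse of \cite[Theorem A]{AKP} for these sequences: all $\Delta_m(n)$ are bounded if and only if $\eta$ is transcendental.

\subsection{Open problems}

\begin{problem}
Theorem \ref{thD}(iii) does not give the exact order of an individual cumulant. Is $\kappa_6(S_n)$ of order $n^2$ for $\eta=\sqrt2$? By Example \ref{ex}, this holds if and only if the digit $1$ has positive lower density in the binary expansion of $\sqrt2$.
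\end{problem}

\begin{problem}
Is there an arithmetic criterion, comparable to Theorem \ref{thC}(i), for all cumulants of a given lacunary sum to be $\cO(n)$?
\end{problem}

\section{Preparations for the proof of Theorem \ref{thA}}

We first divide out the independent model, which leaves a sum over relations. Let $I_h(z)=\sum_{j\ge0}(z/2)^{h+2j}/(j!\,(h+j)!)$ be the modified Bessel functions, and put
\[
u_h(z):=\frac{I_h(z)}{I_0(z)},\qquad w(c;z):=\prod_ku_{|c_k|}(z),\qquad w_0(c):=\prod_k\frac1{2^{|c_k|}|c_k|!},\qquad\Phi_n(z):=\frac{\mathbb Ee^{zS_n}}{I_0(z)^n}.
\]
Since $\mathbb Ee^{z\widetilde S_n}=I_0(z)^n$, we have
\begin{equation}\label{eq:delta}
\Delta_m(n)=m!\,[z^m]\log\Phi_n(z).
\end{equation}

\begin{lemma}\label{lem:phi}
For $|z|\le1$,
\[
\Phi_n(z)=\sum_{c\in\Z^n:\ \langle c,a\rangle=0}w(c;z).
\]
The Taylor series of $w(c;z)$ starts with $w_0(c)z^{\|c\|}$, and all its coefficients have modulus at most $1$.
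\end{lemma}

\begin{proof}
For $|z|\le1$ we have $|I_h(z)|\le(|z|/2)^hI_0(1)$ and $|I_0(z)|\ge2-I_0(1)$. As $I_0(1)<4/3$, it follows that $|u_h(z)|\le1$. Cauchy's inequality gives the bound on the coefficients, and the first term is read off from the series for $I_h$. Finally, multiply the absolutely convergent expansions $e^{z\cos x}=\sum_{h\in\Z}I_{|h|}(z)e^{ihx}$ for $x=2\pi a_k\omega$, $1\le k\le n$, and integrate over $\omega$.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thA}. There are then $q>1$ and $C_0\ge1$ such that
\begin{equation}\label{eq:gap}
a_k\le C_0q^{k-l}a_l\qquad(k\le l).
\end{equation}
We write a vector of length $m$ as a sum of $m$ signed unit vectors, called its \emph{terms}, with indices $k_1\ge\dots\ge k_m$ and signs $\epsilon_1,\dots,\epsilon_m$. Terms with equal indices have equal signs.

\begin{lemma}\label{lem:short}
There are $\varepsilon>0$ and $K$ such that $|\langle c,a\rangle|\ge\varepsilon a_{k_1}$ whenever $0<\|c\|<L$ and $k_1\ge K$.
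\end{lemma}

\begin{proof}
Under (b), this follows from $|\langle c,a\rangle|\ge a_{k_1}-(L-2)a_{k_1-1}$, which holds for large $k_1$. Under (a), suppose that $\langle c,a\rangle/a_{k_1}\to0$ along a sequence of such vectors with $k_1\to\infty$. Passing to a subsequence, we may assume that the length and the signs are fixed, and that each difference $k_1-k_i$ is constant or tends to infinity. Then $\langle c,a\rangle/a_{k_1}$ tends to $\sum_i\epsilon_i\eta^{k_i-k_1}$, summed over those $i$ for which the difference is constant. This is the value at $\eta$ of a non-zero Laurent polynomial of length less than $L(\eta)$, so it is not $0$.
\end{proof}

The main estimate says that each freely chosen index uses up at least $L$ terms.

\begin{lemma}\label{lem:count}
Let $A_m(n):=\max_{b\in\Z}\#\{c\in\Z^n:\|c\|=m,\ \langle c,a\rangle=b\}$. There is a constant $B\ge1$ such that $A_m(n)\le(2B)^mn^{\lfloor m/L\rfloor}$ for all $m\ge0$ and $n\ge1$.
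\end{lemma}

\begin{proof}
Choose $G\in\N$ with $C_0\sum_{h\ge1}q^{-Gh}\le\varepsilon/2$. Fix $m\ge1$ and $b$. We split the vectors to be counted into two classes.

\smallskip\noindent\emph{Case 1: $k_1-k_h\le Gh$ for some $h$ with $L\le h\le m$.} For given $h$, the first $h$ terms can be chosen in at most $n2^h\binom{Gh+h}h\le n2^{(G+2)h}$ ways. The remaining terms then have a prescribed sum, so they can be chosen in at most $A_{m-h}(n)$ ways.

\smallskip\noindent\emph{Case 2: there is no such $h$.} By \eqref{eq:gap} we have $\sum_{h=L}^ma_{k_h}\le\varepsilon a_{k_1}/2$. Applying Lemma \ref{lem:short} to the first $\min(m,L-1)$ terms, we find that either $k_1<K$ or
\[
\tfrac12\varepsilon a_{k_1}\le|b|\le(C_0L+\varepsilon)a_{k_1}.
\]
By \eqref{eq:gap}, the number of possible first terms is therefore bounded independently of $m$, $n$ and $b$. The other terms can be chosen in at most $A_{m-1}(n)$ ways.

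\smallskip For a suitable constant $B$, we obtain
\[
A_m(n)\le BA_{m-1}(n)+n\sum_{h=L}^mB^hA_{m-h}(n),\qquad A_0(n)=1 .
\]
The claim follows by induction, because $1+\lfloor(m-h)/L\rfloor\le\lfloor m/L\rfloor$ for $h\ge L$, and $\frac12+\sum_{h\ge L}2^{-h}<1$.
\end{proof}

\section{Proof of Theorem \ref{thA} and of Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thA}]
Write $\Phi_n(z)=1+\sum_{j\ge1}\phi_jz^j$. Lemmas \ref{lem:phi} and \ref{lem:count} give
\[
|\phi_j|\le A_1(n)+\dots+A_j(n)\le(4B)^jn^{\lfloor j/L\rfloor}.
\]
By \eqref{eq:delta},
\begin{equation}\label{eq:log}
\frac{\Delta_m(n)}{m!}=\sum_{p=1}^m\frac{(-1)^{p-1}}p\sum_{\substack{j_1,\dots,j_p\ge1\\ j_1+\dots+j_p=m}}\phi_{j_1}\cdots\phi_{j_p}.
\end{equation}
There are $2^{m-1}$ products, and $\sum_i\lfloor j_i/L\rfloor\le\lfloor m/L\rfloor$. The theorem follows with $C=8B$.
\end{proof}

For fixed $n\ge2$, the factor $C^mm!$ cannot be replaced by $o(1)^mm!$. Otherwise $\Phi_n$ would be an entire function of order at most $1$ without zeros. Since $\Phi_n(0)=1$ and $\Phi_n'(0)=0$, it would equal $1$ identically. But $(a_2,-a_1,0,\dots)$ is a relation, so $\Phi_n(1)>1$.

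\begin{proof}[Proof of Corollary \ref{cor}]
Let $n$ be large and put $\rho:=n^{-1/L}/(2C)$, so that $\rho\sqrt n\to\infty$. By Theorem \ref{thA}, the series for $\log\Phi_n$ converges and is bounded by $1$ for $|z|\le\rho$. Hence
\begin{equation}\label{eq:lip}
\Phi_n(z)/\Phi_n(z')=1+\cO(|z-z'|/\rho)\qquad(|z|,|z'|\le\rho/2).
\end{equation}
Define $\theta\ge0$ by $nI_0'(\theta)/I_0(\theta)=t_n$. Then $\theta=o(\rho)$. Let $\mu$ and $\widetilde\mu$ be the laws of $S_n$ and $\widetilde S_n$, multiplied by $e^{\theta x}$ and normalized. For $|s|\le\rho/4$, the characteristic function of $\widetilde\mu$ is
\[
\big(I_0(\theta+is)/I_0(\theta)\big)^n=\exp\big(it_ns-\sigma_n^2s^2/2+\cO(n|s|^3)\big),\qquad\sigma_n^2\sim n/2 ,
\]
and that of $\mu$ has the additional factor $\Phi_n(\theta+is)/\Phi_n(\theta)$. Both therefore differ by $\cO((n|s|^3+|s|/\rho)e^{-ns^2/8})$ from the characteristic function of the normal law $\nu$ with mean $t_n$ and variance $\sigma_n^2$. Esseen's smoothing inequality \cite[Section XVI.3]{Feller} shows that $\mu$ and $\widetilde\mu$ are within Kolmogorov distance $\cO(1/(\rho\sqrt n))$ of $\nu$.

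The function $f(x):=e^{-\theta(x-t_n)}\mathbf 1_{x>t_n}$ has total variation at most $2$. Moreover, $\int f\,d\nu$ is of order $1/(1+\theta\sqrt n)$, and $(1+\theta\sqrt n)/(\rho\sqrt n)\to0$. Together with \eqref{eq:lip}, this gives
\[
\frac{\mathbb P[S_n>t_n]}{\mathbb P[\widetilde S_n>t_n]}=\Phi_n(\theta)\,\frac{\int f\,d\mu}{\int f\,d\widetilde\mu}\longrightarrow1 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thB} and \ref{thC}}

Both constructions rest on the following lemma. Divisibility by growing powers of $2$ also appears in the random construction of \cite[Theorem D]{AGKPR}. Here the congruences modulo odd primes take the place of randomness.

\begin{lemma}\label{lem:indep}
Let $(x_k)_{k\ge1}$ be real numbers of at most exponential growth, and let $g_k$ be the least integer $g\ge x_k$ satisfying \eqref{eq:crt}. Then $g_k=x_k+\cO(\exp(k^{3/4}))$, and $(g_k)$ has only finitely many relations of each length.
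\end{lemma}

\begin{proof}
The product of the moduli in \eqref{eq:crt} is $\exp(\cO(k^{2/3}\log(2k)))$, so the first claim follows from the Chinese remainder theorem.

Consider a relation $c$ of length $m$ with support $l_1<\dots<l_h$. We must bound $l_h$. Suppose that $2^{v_{l_{i+1}}}>m\max_{k\le l_i}|g_k|$ for some $i<h$. The sum $\sum_{k\le l_i}c_kg_k=-\sum_{k>l_i}c_kg_k$ is divisible by $2^{v_{l_{i+1}}}$ and smaller in modulus, so it vanishes. We may then discard the indices up to $l_i$ without changing $l_h$. Hence we may assume that $l_{i+1}=\cO(l_i^3)$ for all $i$, and so $l_h=\cO(l_1^{3^m})$.

If $l_h$ is large enough, it follows that $v:=v_{l_1}$ satisfies $v\ge m$ and $3^v>ml_h^m$. For $1\le i\le h$, reduction modulo $\pi_i^v$ shows that $\sum_kc_kk^{i-1}$ is divisible by $\pi_i^v$. This sum is smaller than $3^v$ in modulus, so it is zero. The Vandermonde determinant now gives $c=0$, a contradiction.
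\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
If there are finitely many relations of length at most $M$, then by Lemma \ref{lem:phi} the coefficients $\phi_1,\dots,\phi_M$ of $\Phi_n$ are eventually constant. By \eqref{eq:log}, so are $\Delta_1(n),\dots,\Delta_M(n)$. Otherwise, let $m\le M$ be the least length with infinitely many relations. The same two formulas give
\[
\frac{\Delta_m(n)}{m!}=\sum_{c\in\Z^n:\ \|c\|=m,\ \langle c,a\rangle=0}w_0(c)+\cO(1).
\]
This tends to infinity, since $w_0(c)\ge2^{-m}/m!$. This proves (i), and (ii) follows from (i) and Lemma \ref{lem:indep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
\emph{Step 1: the sequence.} Let $Q\in\Z^{d+1}$ be the coefficient vector of a polynomial of length $L$ and degree $d$ that vanishes at $\eta$. By minimality of $L$, its entries are coprime. Hence $\Z^{d+1}$ has a basis $f_0,\dots,f_d$ with $\langle Q,f_0\rangle=1$ and $\langle Q,f_i\rangle=0$ for $i\ge1$. We can write $(1,\eta,\dots,\eta^d)=\sum_{i=1}^d\gamma_if_i$ with real $\gamma_i$. Put $E:=\max_i\|f_i\|$ and $D:=EM^2+1$.

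Lemma \ref{lem:indep}, with the pairs $(t,i)$ in lexicographic order, provides integers
\[
g_{t,i}=(\gamma_i+o(1))\,\eta^{(d+1)t}\qquad(t\ge1,\ 1\le i\le d)
\]
and a number $t_0$ such that those with $t\ge t_0$ have no relation of length at most $dEM$. Let $r_t\in\{0,\dots,M\}$ be a periodic sequence, to be chosen later. We define $(a_k)$ to consist of $a_1=1$, followed by the entries of the blocks
\[
D\sum_{i=1}^dg_{t,i}f_i+r_tf_0\in\Z^{d+1},\qquad t=t_0,t_0+1,\dots
\]
The entries of block $t$ are asymptotic to $D\eta^{(d+1)t+l}$, $0\le l\le d$. Thus $a_{k+1}/a_k\to\eta$, and the sequence is increasing if $t_0$ is large.

\smallskip\noindent\emph{Step 2: its short relations.} Split a vector of length at most $M$ into blocks as $c=(c_1,c^{(t_0)},c^{(t_0+1)},\dots)$. Then
\[
\langle c,a\rangle=D\sum_t\sum_{i=1}^d\langle c^{(t)},f_i\rangle g_{t,i}+\Big(c_1+\sum_tr_t\langle c^{(t)},f_0\rangle\Big).
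\]
The last bracket is smaller than $D$ in modulus, so $\langle c,a\rangle=0$ if and only if both parts vanish. By the choice of $t_0$, this means that $c^{(t)}=h_tQ$ with integers $h_t$ satisfying $c_1+\sum_tr_th_t=0$.

Let $n_r$ be the number of complete blocks with $r_t=r$ among $a_1,\dots,a_n$, and put $W(z,\omega):=\sum_{h\in\Z}w(hQ;z)e^{2\pi ih\omega}$. Lemma \ref{lem:phi} gives
\begin{equation}\label{eq:model}
\Phi_n(z)\equiv\frac1{I_0(z)}\int_0^1\exp\Big(z\cos(2\pi\omega)+\sum_{r=0}^Mn_r\log W(z,r\omega)\Big)d\omega\pmod{z^{M+1}}.
\end{equation}
Write $2w(Q;z)=\beta z^Lb(z)$, where $\beta>0$ and $b(0)=1$. Then
\begin{equation}\label{eq:logW}
\log W(z,\omega)\equiv\beta z^Lb(z)\cos(2\pi\omega)\pmod{z^{2L}}.
\end{equation}
Each factor $n_r$ thus comes with a factor $z^L$. Consequently, for $m\le M$ we have $\Delta_m(n)=m!\,F_m(n_0,\dots,n_M)$, where $F_m$ is a polynomial of degree at most $\lfloor m/L\rfloor$ that does not depend on $(r_t)$.

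\smallskip\noindent\emph{Step 3: the degree of $F_m$.} Write $m=jL+s\le M$ with $j\ge1$ and $0\le s<L$, and let $r:=j-1+s$. We evaluate $\partial F_m/\partial n_r$ at the point where $n_1=\nu$ and all other variables are $0$. By \eqref{eq:model}, the result is the coefficient of $z^m$ in
\[
\frac{\int_0^1e^{z\cos(2\pi\omega)+\nu\log W(z,\omega)}\log W(z,r\omega)\,d\omega}{\int_0^1e^{z\cos(2\pi\omega)+\nu\log W(z,\omega)}\,d\omega}.
\]
With $x:=\beta\nu z^L$, this quotient equals $\beta z^LH(x,z)$ for a power series $H$. By \eqref{eq:logW},
\[
H(x,z)\equiv b(z)\,u_r\big(z+b(z)x\big)\pmod{z^L}.
\]
The homogeneous part of lowest degree on the right is $(x+z)^r/(2^rr!)$. Since $s<L$ and $(j-1)+s=r$, the coefficient of $\nu^{j-1}z^m$ in the quotient is
\[
\beta^j\,[x^{j-1}z^s]H=\frac{\beta^j}{2^r(j-1)!\,s!}\ne0 .
\]
So $F_m$ has degree exactly $j$.

Choose positive rationals $\alpha_0,\dots,\alpha_M$ with sum $1$ at which none of the leading homogeneous parts of $F_L,\dots,F_M$ vanishes. Let $(r_t)$ take the value $r$ with frequency $\alpha_r$. Then $n_r=\alpha_rn/(d+1)+\cO(1)$, and the theorem follows.
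\end{proof}

\section{Preparations for the proof of Theorem \ref{thD}}

In this section $\eta>1$ is algebraic and not an integer. Let $P(x)=\sum_{i=0}^dp_ix^i$ be its minimal polynomial over $\Z$, and let $J$ be the length of $P$. For all $k\in\Z$ put $a_k:=\lfloor\eta^k\rfloor$, and define
\[
r_k:=\sum_{i=0}^dp_ia_{k-d+i},\qquad N(n):=\#\{k:\ d<k\le n,\ r_k\ne0\}.
\]
Note that $|r_k|\le J$. We need to know that the recurrence given by $P$ fails often.

\begin{lemma}\label{lem:dio}
There is $\delta>0$ such that $N(n)\ge n^\delta$ for all large $n$.
\end{lemma}

The proof builds on an idea of Bailey, Borwein, Crandall and Pomerance \cite{BBCP}: the square of a sparse digit expansion is again sparse, and this conflicts with an algebraic equation. Their argument uses that the digits are non-negative, whereas the $r_k$ can have both signs. We recover positivity for well isolated groups of digits. Step 2 below is a form of Lenstra's gap principle \cite{Lenstra}, and Step 5 is a discrete version of the fact that thick Cantor sets have positive dimension. For related counts of fractional parts of powers, see \cite{Kaneko,GY}.

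We write $h$ for the absolute logarithmic height on $F:=\mathbb Q(\eta)$ and use the following standard facts \cite[Section 1.5]{BG}. We have $h(\eta^t)=|t|h(\eta)$ with $h(\eta)>0$, and $h(\alpha\beta^{\pm1})\le h(\alpha)+h(\beta)$. A sum $\sum_{|j|\le\ell}b_j\eta^j$ with bounded integer coefficients has height $\cO(\ell)$, and $h(1-\alpha)\le h(\alpha)+\log2$. Liouville's inequality states that $\big|\log|\sigma(\alpha)|\big|\le d\,h(\alpha)$ for $\alpha\ne0$ and every embedding $\sigma:F\to\mathbb C$.

\begin{proof}
All constants in this proof depend only on $\eta$. Define $\xi_k\in F$ by
\[
\Tr(\xi_k\eta^l)=a_l\qquad(k-d<l\le k),
\]
and put $x_k:=\xi_k-\xi_{k-1}$. Then $\xi_k=0$ for $k<0$. The trace $\Tr(x_k\eta^l)$ vanishes for $k-d<l<k$ and equals $r_k/p_d$ for $l=k$. Hence
\begin{equation}\label{eq:x}
x_k=\vartheta r_k\eta^{-k}
\end{equation}
with a fixed $\vartheta\in F\setminus\{0\}$. The numbers $\xi_k\eta^k$ lie in the lattice dual to $1,\eta^{-1},\dots,\eta^{1-d}$. So there is $D\in\N$ such that $D\vartheta$ and all $D\xi_k\eta^k$ are algebraic integers.

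Put $\lambda_\sigma:=\sigma(\eta)$ and $y_\sigma(k):=\chi_\sigma-\sigma(\xi_k)$, where $\chi_\sigma=1$ for the identity embedding and $\chi_\sigma=0$ otherwise. For $k-d<l\le k$, the fractional part $\{\eta^l\}$ equals $\sum_\sigma y_\sigma(k)\lambda_\sigma^l$. Inverting a Vandermonde matrix gives
\begin{equation}\label{eq:y}
y_\sigma(k)\lambda_\sigma^k=\cO(1)\qquad(k\in\Z).
\end{equation}

For each conjugate $\lambda\notin(0,\infty)$ of $\eta$, choose $t\ge1$ with $\operatorname{Re}\lambda^t\le0$. Multiply all the polynomials $x^{2t}-2\operatorname{Re}(\lambda^t)x^t+|\lambda|^{2t}$ together, and multiply by $1+x$. The product $R(x)=\sum_{i=0}^T\rho_ix^i$ vanishes at these conjugates, all $\rho_i$ are non-negative, and $\rho_0,\rho_1>0$. Consequently, if $\xi_k=\dots=\xi_{k+T}$, then
\begin{equation}\label{eq:pos}
\sum_{\sigma:\ \lambda_\sigma>0}R(\lambda_\sigma)y_\sigma(k)\lambda_\sigma^k=\sum_{i=0}^T\rho_i\{\eta^{k+i}\}\ge0 .
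\end{equation}

The value of $\delta\in(0,1/9)$ will be fixed in Step 5. Suppose that $n$ is large and $N(n)<n^\delta$. The set $\Sigma:=\{k\le n:x_k\ne0\}$ has least element $0$ and at most $s:=\lceil2n^\delta\rceil$ elements.

Call $\beta\in F$ \emph{small at $k$} if $D^2\beta\eta^k$ is an algebraic integer whose conjugates have modulus at most $n^2$. If $\beta\ne0$ is small at $k$ and at $k'$, then $|k-k'|h(\eta)\le4\log n$. Thus a non-zero number is small at fewer than $s$ points.

\smallskip\noindent\emph{Step 1: squaring.} Let
\[
\zeta_k:=\sum_{i+j\le k}x_ix_j-\xi_k=\sum_{j=0}^kx_j\xi_{k-j}-\xi_k .
\]
Then $D^2\zeta_k\eta^k$ is an algebraic integer, and
\[
\sigma(\zeta_k)=(1-\chi_\sigma)y_\sigma(k)-\sum_{j=0}^k\sigma(x_j)y_\sigma(k-j).
\]
By \eqref{eq:x} and \eqref{eq:y}, $\zeta_k$ is small at $k$ for $0\le k\le n$. The sequence $\zeta$ changes its value only at points of $\Sigma+\Sigma$, of which there are at most $s^2$. Hence $\zeta_k=0$ for all but at most $s^3$ values $k\le n$.

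\smallskip\noindent\emph{Step 2: removing short runs.} A \emph{run} is a maximal interval of integers in $(-\infty,n]$ on which $\xi$ is constant. It is \emph{long} if it has at least $s$ elements. For $k\le n$, let $\bar\xi_k$ be the value of $\xi$ on the last long run that meets $(-\infty,k]$. Define $\bar x_k$, $\bar\zeta_k$ and $\bar\Sigma\subseteq\Sigma$ from $\bar\xi$ as before.

We have $\bar\xi_k=\xi_k$ with at most $s^2$ exceptions. Put $\ell_0:=3s^3$. Any $\ell_0$ consecutive integers up to $n$ include $T+1$ consecutive ones at which $\bar\xi=\xi$; we use this repeatedly in Steps 3 and 4. Moreover,
\[
\bar\zeta_k-\zeta_k=\sum_{j=0}^k(x_j+\bar x_j)(\bar\xi_{k-j}-\xi_{k-j})-(\bar\xi_k-\xi_k),
\]
and therefore
\begin{equation}\label{eq:zeta}
\bar\zeta_k=0\quad\text{for all but at most $2s^3$ values }k\le n .
\end{equation}

We claim that $\bar\xi$ never returns to a value it has left. Otherwise there are $k<k'<k''$ in long runs with $\xi_k=\xi_{k''}\ne\xi_{k'}$. For each $l$ in the run of $k'$,
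\[
\vartheta^{-1}(\xi_{k'}-\xi_k)\eta^l=\sum_{k<j\le l}r_j\eta^{l-j}=-\sum_{l<j\le k''}r_j\eta^{l-j}.
\]
At each place of $F$, one of the two sums contains only powers of $\eta$ of absolute value at most $1$. So this number is an algebraic integer whose conjugates are $\cO(n)$. Thus $\xi_{k'}-\xi_k$ is small at $s$ points, a contradiction.

\smallskip\noindent\emph{Step 3: existence of jumps.} We show that there is a constant $C_1\in\N$ such that $\bar\Sigma$ meets $(X,C_1X]$ for every integer $X\in[\ell_0,n/C_1]$.

Suppose that $\bar\xi$ has the constant value $\beta$ on $[X,C_1X]$. Then $\beta=\xi_k$ for some $k\le2X$, so $h(1-\beta)=\cO(X)$ by \eqref{eq:x}. Also $\beta=\xi_l=\dots=\xi_{l+T}$ for some $l\ge(C_1-1)X$, so $1-\beta=\cO(\eta^{-l})$ by \eqref{eq:y}. If $C_1$ is large, Liouville's inequality forces $\beta=1$. Then all $y_\sigma(l)$ are $0$ or $-1$, and \eqref{eq:pos} gives $\{\eta^l\}=\{\eta^{l+1}\}=0$. So $\eta$ is rational and has an integral power. It is therefore an integer, which we have excluded.

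\smallskip\noindent\emph{Step 4: isolated changes are positive.} Let $\tau$ be the real embedding for which $\lambda_\tau$ is the smallest conjugate of $\eta$ in $(1,\infty)$. We show that there is a constant $C_2\in\N$ with the following property. If $\ell\ge\ell_0$ and $u$ are integers with $u+C_2\ell\le n$, and if
\[
\bar\xi=\beta\ \text{ on }[u-C_2\ell,u),\qquad\bar\xi=\beta'\ne\beta\ \text{ on }[u+\ell,u+C_2\ell],
\]
then $\tau(\beta'-\beta)>0$.

Put $\alpha:=(\beta'-\beta)\eta^u$. We have $\beta'-\beta=\xi_{k'}-\xi_k$ for some $u-\ell\le k<k'\le u+2\ell$. By \eqref{eq:x} and Liouville's inequality,
\[
e^{-C_3\ell}\le|\sigma(\alpha)|\le e^{C_3\ell}\qquad\text{for all }\sigma,
\]
with $C_3>0$ independent of $C_2$. Put $Y_\sigma:=(\chi_\sigma-\sigma(\beta))\lambda_\sigma^u$. Applying \eqref{eq:y} within distance $\ell$ of $u+C_2\ell$ and of $u-C_2\ell$, respectively, we obtain
\[
Y_\sigma=\sigma(\alpha)+\cO\big(\lambda_\sigma^{-(C_2-1)\ell}\big)\quad\text{if }\lambda_\sigma>1,\qquad
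Y_\sigma=\cO\big(\lambda_\sigma^{(C_2-1)\ell}\big)\quad\text{if }0<\lambda_\sigma<1 .
\]
No conjugate equals $1$. For a positive integer $C_4<C_2$, we can apply \eqref{eq:pos} at $k=u-t$ for some $t\in[C_4\ell,(C_4+1)\ell]$. This yields
\[
\sum_{\sigma:\ \lambda_\sigma>0}R(\lambda_\sigma)Y_\sigma(\lambda_\tau/\lambda_\sigma)^t\ge0 .
\]
First choose $C_4$ so large that the terms with $\lambda_\sigma>\lambda_\tau$ are $\cO(e^{-2C_3\ell})$. Then choose $C_2$ so large that the same bound holds for the terms with $\lambda_\sigma<1$ and for $Y_\tau-\tau(\alpha)$. The sum is then $R(\lambda_\tau)\tau(\alpha)+\cO(e^{-2C_3\ell})$. Since $|\tau(\alpha)|\ge e^{-C_3\ell}$ and $\ell$ is large, we get $\tau(\alpha)>0$, as required.

\smallskip\noindent\emph{Step 5: an isolated part of the sumset.} For real $g>0$, the \emph{$g$-components} of a finite set of integers are the parts obtained by cutting it between consecutive elements at distance greater than $g$. Let $\Omega:=(\bar\Sigma+\bar\Sigma)\cup\bar\Sigma\cup\{n\}$, so that $|\Omega|\le2s^2$.

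By Step 3, $\bar\Sigma$ has an element below $n/2$. Hence there are consecutive elements $v<v'$ of $\bar\Sigma\cup\{n\}$ with $v'-v\ge n/(2s)$. Step 3 with $X:=\lfloor n/(4C_1s)\rfloor$ gives a point of $v+\bar\Sigma\subseteq\Omega$ in $[v+X,v'-X]$. Put $g_1:=C_2\ell_0$ and $g_2:=X/(2s^2)$. The $g_2$-component $\Omega'$ of $\Omega$ containing this point has diameter less than $X$, so it lies in $(v,v')$.

We claim that for some $g\in[g_1,g_2]$, some $g$-component $\Gamma$ of $\Omega'$ has diameter at most $g/C_2$. Let $V(g)$ be the Lebesgue measure of $\Omega'+[0,g]$. It is the sum of $g+\operatorname{diam}\Gamma$ over all $g$-components $\Gamma$. It is continuous and piecewise linear, and its derivative is the number of $g$-components. If the claim fails, then $V(g)\ge(1+1/C_2)gV'(g)$ almost everywhere on $[g_1,g_2]$, and so
\[
g_2\le V(g_2)\le V(g_1)(g_2/g_1)^{C_2/(C_2+1)}\le2s^2g_1(g_2/g_1)^{C_2/(C_2+1)}.
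\]
As $g_2/g_1$ is of order $n/s^6$, this gives $n=\cO(s^{2C_2+8})$. For $\delta:=1/(2C_2+9)$ and large $n$ this is false, which proves the claim.

\smallskip\noindent\emph{Step 6: the contradiction.} The set $\Gamma$ is also a $g$-component of $\Omega$. It is disjoint from $\bar\Sigma$, and $\max\Gamma+g<n$. The sequence $\bar\zeta$ changes only at points of $\Omega$, so it is constant on $[\min\Gamma-\ell_0,\min\Gamma)$ and on $[\max\Gamma,\max\Gamma+\ell_0)$. By \eqref{eq:zeta}, both constants are $0$. Taking their difference, we find
\begin{equation}\label{eq:zero}
\sum_{i,j\in\bar\Sigma:\ i+j\in\Gamma}\bar x_i\bar x_j=0 .
\end{equation}
If $B$ and $B'$ are $g$-components of $\bar\Sigma$ and $B+B'$ meets $\Gamma$, then $B+B'\subseteq\Gamma$. Thus the left side of \eqref{eq:zero} is a non-empty sum of products $\bar x(B)\bar x(B')$, where $\bar x(B):=\sum_{i\in B}\bar x_i$.

Each component $B$ that occurs has diameter at most $\ell:=\lfloor g/C_2\rfloor$ and satisfies $\max B\le\max\Gamma$. By Step 2, $\bar x(B)\ne0$. Step 4 with $u=\min B$ now gives $\tau(\bar x(B))>0$. So the image under $\tau$ of the left side of \eqref{eq:zero} is positive, a contradiction.
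\end{proof}

\section{Proof of Theorem \ref{thD}}

Part (i) follows from Theorems \ref{thA} and \ref{thC}(i). In part (ii), the cumulants are eventually linear in $n$ by \cite[Theorem C]{AKP}. Theorem \ref{thA} bounds $\Delta_m(n)$ for $m\le\eta$, while the equations $a_{k+1}=\eta a_k$ give infinitely many relations of length $\eta+1$. So $\Delta_{\eta+1}(n)$ is unbounded by Theorem \ref{thC}(i).

We turn to (iii), keeping $P$, $d$, $J$, $N(n)$ and $\delta$ from the previous section. We put $\gamma:=\delta/(2J)$ and may assume that $m_0\ge\max(J,1/\gamma)$. The plan is to approximate a rescaling of $\log\Phi_n$ by a function from a compact family that contains no polynomial.

\smallskip\noindent\emph{Step 1: the family, and the choice of $M$.} Let $\mathcal B$ be the compact set of non-negative arrays $b=(b_{j,r})_{1\le j,r\le J}$ with $\max_j\sum_rb_{j,r}=1$. For $b\in\mathcal B$, put
\[
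f_b(y,\omega):=\sum_{j,r}b_{j,r}y^j\cos(2\pi r\omega),\qquad\psi_b(y):=\log\int_0^1e^{f_b(y,\omega)}\,d\omega .
\]
As $y\to+\infty$, the difference $\psi_b(y)-f_b(y,0)$ tends to $-\infty$ by dominated convergence. Restricting the integral to $\omega\le y^{-J}$ shows that it is at least $-J\log y-\cO(1)$. Hence $\psi_b$ is not a polynomial. Being analytic on $\mathbb R$, it has infinitely many non-zero Taylor coefficients. These are continuous in $b$, so by compactness there are $M\ge m_0$ and $c_0>0$ with
\begin{equation}\label{eq:compact}
\max_{m_0\le m\le M}\big|[y^m]\psi_b\big|\ge c_0\qquad\text{for all }b\in\mathcal B .
\end{equation}
From now on, implied constants may depend on $\eta$ and $M$.

\smallskip\noindent\emph{Step 2: the structure of relations.} Write $c(\eta):=\sum_kc_k\eta^k$, so that $|\langle c,a\rangle-c(\eta)|\le\|c\|$. As in \cite[Section 6]{AKP}, we split relations at large gaps. There is $\varepsilon>0$ such that every $c$ with $\|c\|\le M$ satisfies
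\begin{equation}\label{eq:either}
c(\eta)=0\qquad\text{or}\qquad|c(\eta)|\ge\varepsilon\eta^{\min\operatorname{supp}c}.
\end{equation}
Indeed, otherwise we find integer polynomials of length at most $M$ whose values at $\eta$ are non-zero and tend to $0$. Along a subsequence these values have the form $\sum_i\eta^{t_i}Q_i(\eta)$, with fixed polynomials $Q_i$, exponents $t_i\ge0$, and $t_{i+1}-t_i\to\infty$. The last non-zero summand dominates, which is a contradiction.

Fix an integer $G\ge d$ with $\varepsilon\eta^G>2M$. Let $c$ be a relation of length at most $M$, and cut it into pieces according to the $G$-components of its support. If $c'$ is the part above a cut and $k$ is the largest index below that cut, then $|c'(\eta)|\le M+M\eta^k<\varepsilon\eta^{k+G}$. So $c'(\eta)=0$ by \eqref{eq:either}. Hence all pieces except possibly the lowest vanish at $\eta$. The value of the lowest piece at $\eta$ has modulus at most $M$. By \eqref{eq:either}, this piece vanishes at $\eta$ or is supported in $[1,MG]$.

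Call a non-zero $c\in\Z^n$ a \emph{polymer} if $\|c\|\le M$, its support has a single $G$-component, and either $c(\eta)=0$ or $\operatorname{supp}c\subseteq[1,MG]$. Two polymers are \emph{compatible} if their supports are at distance greater than $G$. Give the polymer $c$ the weight $W_c:=w(c;z)e^{2\pi i\langle c,a\rangle\omega}$. Let $Z_n(z,\omega)$ be the sum, over all sets of pairwise compatible polymers, of the product of their weights. By Lemma \ref{lem:phi} and the description of relations just obtained,
\begin{equation}\label{eq:Z}
\Phi_n(z)\equiv\int_0^1Z_n(z,\omega)\,d\omega\pmod{z^{M+1}}.
\end{equation}
We use Mayer's expansion \cite[Chapter 5]{FV}, as an identity of formal power series:
\begin{equation}\label{eq:mayer}
\log Z_n=\sum_{p\ge1}\frac1{p!}\sum_{c^1,\dots,c^p}\varphi(c^1,\dots,c^p)\,W_{c^1}\cdots W_{c^p}.
\end{equation}
Here the $c^i$ run over all polymers. To define $\varphi$, join $i$ and $j$ in $\{1,\dots,p\}$ if $c^i$ and $c^j$ are incompatible, and sum $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs of this graph. In particular, $\varphi=1$ for $p=1$, and $\varphi=0$ if the graph is disconnected. There are $\cO(n)$ polymers, and each occurs in $\cO(1)$ non-zero terms of \eqref{eq:mayer} with $p\le M$.

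\smallskip\noindent\emph{Step 3: rescaling.} Call a polymer \emph{charged} if $\langle c,a\rangle\ne0$. Exactly $N(n)$ shifts of the coefficient vector of $P$ are charged polymers. For $1\le j,r\le J$ put
\[
b_{j,r}:=\Lambda^{-j}\sum_cw_0(c),
\]
where the sum runs over polymers with $c(\eta)=0$, $\|c\|=j$ and $|\langle c,a\rangle|=r$. The number $\Lambda=\Lambda(n)>0$ is chosen so that $b=b(n)$ lies in $\mathcal B$. Then $\Lambda^J\ge w_0(P)N(n)$, and in particular $\Lambda\to\infty$. Note that $c(\eta)=0$ implies $|\langle c,a\rangle|\le\|c\|$. So these sums account for all charged polymers of length at most $J$, apart from the $\cO(1)$ polymers with $c(\eta)\ne0$.

A polymer with $c(\eta)=0$ is a linear combination of shifts of $P$ lying within the convex hull of its support. If it is charged, then so is one of these shifts. The total number of charged polymers is therefore $\cO(N(n))=\cO(\Lambda^J)$. Altogether, the number of charged polymers of length $j$ is $\cO(\Lambda^{\min(j,J)})$.

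Consider the coefficient of $z^j$ in \eqref{eq:mayer}, where $j\le M$. The terms without a charged polymer contribute a number $\alpha_j=\cO(n)$ that does not depend on $\omega$. The terms containing a charged polymer of length less than $j$ contribute $\cO(\Lambda^{j-1})$. Each remaining term consists of a single charged polymer of length $j$. Pairing $c$ with $-c$, we obtain, uniformly in $\omega$,
\[
[z^j]\log Z_n(z,\omega)=\alpha_j+\Lambda^j\,[y^j]f_b(y,\omega)+\cO(\Lambda^{j-1}).
\]
Now substitute $z=y/\Lambda$. Up to order $y^M$, the coefficients of $Z_n\exp(-\sum_{j\le M}\alpha_jz^j)$ differ by $\cO(1/\Lambda)$ from those of $e^{f_b(y,\omega)}$, which are bounded. We integrate over $\omega$ and take logarithms. By \eqref{eq:Z} and \eqref{eq:delta},
\begin{equation}\label{eq:final}
\kappa_m(S_n)=m!\,\Lambda^m\big([y^m]\psi_b+\cO(1/\Lambda)\big)+\cO(n)\qquad(m\le M).
\end{equation}
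By Lemma \ref{lem:dio}, $\Lambda$ is at least a positive constant times $n^{2\gamma}$. Since $\gamma m_0\ge1$, part (iii) follows from \eqref{eq:compact} and \eqref{eq:final}. \qed

\begin{example}\label{ex}
Formula \eqref{eq:final} holds for any fixed $M\ge J$. For $\eta=\sqrt2$ we have $J=3$, and the only non-zero polynomials of length at most $3$ that vanish at $\eta$ are $\pm x^k(x^2-2)$. The number $a_{k+2}-2a_k$ is $0$ for even $k$, and runs through the binary digits of $\sqrt2$ for odd $k$. Up to $\cO(1)$, $N(n)$ is therefore the number of ones among the first $n/2$ binary digits of $\sqrt2$. We find $\Lambda^3=N(n)/8$ and $\psi_b(y)=\log I_0(y^3)$, so that
\[
\kappa_6(S_n)=\Big(\frac{45}{16}+o(1)\Big)N(n)^2+\cO(n),\qquad
\kappa_{12}(S_n)=-\Big(\frac{12!}{2^{18}}+o(1)\Big)N(n)^4+\cO(n).
\]
By \cite{BBCP}, $N(n)$ is at least a positive constant times $\sqrt n$. Hence $|\kappa_{12}(S_n)|$ grows at least quadratically.
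\end{example}

\begin{thebibliography}{99}
\bibitem{AFHM} C. Aistleitner, L. Fr\"uhwirth, M. Hauke, and M. Manskova. Moment generating functions and moderate deviation principles for lacunary trigonometric sums. arXiv:2502.20930, 2025.
\bibitem{AGKPR} C. Aistleitner, N. Gantert, Z. Kabluchko, J. Prochno, and K. Ramanan. Large deviation principles for lacunary sums. \emph{Trans. Amer. Math. Soc.}, 376:507--553, 2023.
\bibitem{AKP} C. Aistleitner, Z. Kabluchko, and J. Prochno. Arithmetic sensitivity of cumulant growth in lacunary sums: transcendental versus algebraic ratio limits. arXiv:2512.15501, 2025.
\bibitem{BBCP} D. H. Bailey, J. M. Borwein, R. E. Crandall, and C. Pomerance. On the binary expansions of algebraic numbers. \emph{J. Th\'eor. Nombres Bordeaux}, 16:487--518, 2004.
\bibitem{BG} E. Bombieri and W. Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.
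\bibitem{EG} P. Erd\H os and I. S. G\'al. On the law of the iterated logarithm I, II. \emph{Indag. Math.}, 17:65--84, 1955.
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. Wiley, second edition, 1971.
\bibitem{FV} S. Friedli and Y. Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
\bibitem{GY} X. Gao and C. H. Yip. On the fractional parts of certain sequences of $\xi\alpha^n$. arXiv:2408.02972, 2024.
\bibitem{Kaneko} H. Kaneko. On normal numbers and powers of algebraic numbers. \emph{Integers}, 10:31--64, 2010.
\bibitem{Lenstra} H. W. Lenstra, Jr. Finding small degree factors of lacunary polynomials. In \emph{Number Theory in Progress, Vol. 1}, pages 267--276. de Gruyter, 1999.
\bibitem{SZ} R. Salem and A. Zygmund. On lacunary trigonometric series. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 33:333--338, 1947.
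\end{thebibliography}
\end{document}
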